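\documentclass[11pt,reqno,tbtags]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[square,numbers]{natbib}

\title{The EJR threshold of Phragm\'en's election method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cA{\mathcal A}
\newcommand\cE{\mathcal E}
\newcommand\cN{\mathcal N}
\newcommand\cU{\mathcal U}
\newcommand\cV{\mathcal V}
\newcommand\cW{\mathcal W}
\newcommand\piE{\pi_{\mathsf{EJR}}}
\newcommand\piP{\pi_{\mathsf{PJR}}}
\newcommand\E{\operatorname{\mathbb E}}
\newcommand\PP{\operatorname{\mathbb P}}
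\newcommand\dd{\,\mathrm d}
\newcommand\eps{\varepsilon}
\newcommand\gD{\Delta}
\newcommand\gl{\lambda}
\newcommand\phragmen{Phragm\'en}

\begin{document}

\begin{abstract}
How large must an unorganized group of voters with $\ell$ common candidates
be, in order that \phragmen's method is sure to give one of its members $\ell$
of the $S$ seats? Janson posed this as the problem of finding the EJR threshold
of the method. We solve it asymptotically, uniformly in $\ell$, by an explicit
formula that is also an upper bound for all $\ell$ and $S$.
For fixed $\ell$, the threshold is asymptotically $m(\ell-1)/S$, where $m$ is
the renewal function of the uniform distribution; thus two seats require $e$
quotas. When $\ell/S\to\gl$, the threshold converges to the piecewise linear
function of $\gl$ with corners $(1/g,2/(g+1))$, $g=1,2,\dots$; thus a majority
of the seats requires two thirds of the votes.
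We also show that the proportionality degree of the method is exactly
$m^{-1}(\ell)$, which closes the gap between two bounds by Skowron, and we find
the exact threshold for two seats.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Sintro}

Suppose that $S$ seats are to be filled, and that each ballot is an unordered
set of candidates. \citet{Janson} measures the proportionality of an election
method by \emph{thresholds} $\pi(\ell,S)$: the fraction of the votes that a
group of voters must exceed in order to be sure of $\ell$ seats. The threshold
depends on how well the group is assumed to coordinate, and on what it means
for the group to get $\ell$ seats. In general one cannot hope for anything
better than $\ell/(S+1)$, which is $\ell$ Droop quotas.

We study \phragmen's method from 1894 \cite{Phragmen,SJV9}, and groups that
have $\ell$ candidates in common but otherwise vote as they like. If it is
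enough that the ballots of the group \emph{together} contain $\ell$ elected
candidates, then the threshold is the optimal $\piP(\ell,S)=\ell/(S+1)$, see
\cite{BFJL} and \cite[Theorem 7.3]{Janson}. The criterion \emph{extended
justified representation} (EJR) by \citet{EJR} asks for more: \emph{some single
ballot} in the group should contain $\ell$ elected candidates. \phragmen's
method fails this criterion \cite{BFJL}. Janson gives a computer-found example
showing that the corresponding threshold satisfies $\piE(2,12)\ge409/2409$, and
asks for $\piE(\ell,S)$ in general \cite[Example 7.4 and Problem 7.5]{Janson}.

The purpose of the present paper is to answer this question for large $S$ and
all $\ell$. The answer involves two functions. The first is the renewal
function
\begin{equation}\label{m}
 m(x):=\sum_{r=0}^\infty \PP(U_1+\dots+U_r\le x),\qquad x\ge0,
\end{equation}
where $U_1,U_2,\dots$ are independent and uniformly distributed on $[0,1]$.
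The second is the function $f$ on $[0,1]$ with $f(0)=0$ and
\begin{equation}\label{f}
 f(1/g):=\frac{2}{g+1},\qquad g=1,2,\dots,
\end{equation}
that is linear on each interval $[1/(g+1),1/g]$.

\begin{theorem}\label{Tmain}
For \phragmen's unordered method: For $1\le\ell\le S$,
\begin{equation}\label{main}
 \piE(\ell,S)\le F(\ell,S):=
 \min\Bigl\{\frac{m(\ell-1)}{S+1},\ f\Bigl(\frac{\ell}{S+1}\Bigr)\Bigr\}.
\end{equation}
Furthermore, $\piE(\ell,S)/F(\ell,S)\to1$ as $S\to\infty$, uniformly in
$1\le\ell\le S$. More precisely, the following hold as $S\to\infty$.
\begin{enumerate}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}
\item If $\ell$ is fixed, then $(S+1)\piE(\ell,S)\to m(\ell-1)$.
\item If $\ell\to\infty$ and $\ell/S\to0$, then $\piE(\ell,S)\sim 2\ell/S$.
\item If $\ell/S\to\gl\in(0,1]$, then $\piE(\ell,S)\to f(\gl)$.
\end{enumerate}
\end{theorem}

In a large assembly, an unorganized group thus needs one quota to be sure of one
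seat, $e$ quotas for two seats, and $e^2-e$ quotas for three. It needs half of
the votes to be sure of a third of the seats, and two thirds of the votes to be
sure of a majority. See Appendix~\ref{Anum} for further values.

Our upper bounds use only the \emph{average} number of elected candidates on the
ballots of the group. Hence they also determine the \emph{proportionality
degree} $d(\ell)$ of \citet{Skowron}, which is the average guaranteed to a group
with $\ell$ Hare quotas and $\ell$ common candidates (Definition~\ref{Ddeg}).

\begin{theorem}\label{Tdeg}
For \phragmen's unordered method:
\begin{equation}\label{deg}
 d(\ell)=m^{-1}(\ell),\qquad \ell\ge1.
\end{equation}
In particular, $d(2)=\log2$, and $d(\ell)=\frac\ell2-\frac13+o(1)$ as
$\ell\to\infty$.
\end{theorem}

The closest earlier work is \citet{Skowron}, who proved
$(\ell-1)/2\le d(\ell)\le\ell/2$, with a weaker upper bound when $\ell/S$ is not
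small. Thus the factor 2 in Theorem~\ref{Tmain}(ii) is his, in the version for
averages, and we use two of his ideas. His lower bound is proved with a
quadratic potential, and Lemma~\ref{Lblock} below is a refinement of that kind
of estimate. His upper bound comes from an example where parts of the group take
turns in paying, and Lemma~\ref{Lcyclic} is a version of that example.
Recently, \citet{BGP} proved that the core, which is stronger than EJR, is never
empty, and they cite a result by Lin~\cite{Lin} that \phragmen's method
satisfies the core within a factor 2; this also gives $\piE(\ell,S)\le2\ell/S$.
As far as we know, the functions $m$ and $f$ are new in this context, and so are
the examples that attain them.

The upper bounds are proved in Section~\ref{Supper}. Matching examples are
constructed in Section~\ref{Slower}, and the two theorems are deduced in
Section~\ref{Spf}. Section~\ref{Stwo} treats the case $\ell=S=2$ exactly.

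\begin{remark}\label{Rscope}
Two things are not achieved here. First, apart from $\ell=1$ and $\ell=S=2$, we
determine the threshold only asymptotically. Secondly, \phragmen's method is
house monotone, i.e., nobody loses a seat when $S$ is increased, and the larger
question behind our results is whether \emph{any} house monotone method
satisfies EJR \cite{LS}. We do not settle that question; we find how far
\phragmen's method is from doing so.
\end{remark}

\section{Notations and general definitions}\label{Sprel}

\subsection{Elections and thresholds}
We mainly follow the notation of \cite{Janson}. Each voter $v$ in a finite set
$\cV$ has a ballot $\sigma_v$, which is a set of candidates, and a positive
rational weight $w_v$. The weights are only a convenience: \phragmen's method is
homogeneous, so we may multiply by a common denominator and regard $w_v$ as a
number of identical ballots. We write $|\cU|$ for the total weight of a set
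$\cU\subseteq\cV$, and $V:=|\cV|$. The set of voters that vote for a candidate
$C$ is $\cN(C)$, and the set of elected candidates is $\cE$. The
\emph{satisfaction} of $v$ is $|\sigma_v\cap\cE|$.

In the case of ties, every outcome that can occur is taken into account. (Our
results hold also if ties are broken by a fixed order of the candidates, since
the candidates in our examples may be named accordingly.)

\begin{definition}[{\cite[Definition 6.2]{Janson}}]\label{DEJR}
$\piE(\ell,S)$ is the supremum of $|\cW|/V$ over all elections with $S$ seats
and all nonempty $\cW\subseteq\cV$ such that the ballots in $\cW$ have at least
$\ell$ candidates in common, but every voter in $\cW$ has satisfaction at most
$\ell-1$.
\end{definition}

\begin{definition}\label{Ddeg}
$d(\ell)$ is the infimum of the average satisfaction in $\cW$ over all $S$, all
elections with $S$ seats, and all $\cW\subseteq\cV$ such that $|\cW|/V\ge\ell/S$
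and the ballots in $\cW$ have at least $\ell$ candidates in common.
\end{definition}

We always scale the weights so that
\begin{equation}\label{W1}
 |\cW|=1 .
\end{equation}
The fraction of votes in $\cW$ is then $1/V$. We write $\E_v$ for the weighted
average over $v\in\cW$.

\subsection{\phragmen's method}
We use the well-known description in terms of time and money, see e.g.\
\cite{Skowron,LS}. Each voter $v$ earns $w_v$ per unit of time, and a seat costs
1. As soon as the supporters of a candidate together own 1, that candidate is
elected, and the supporters \emph{pay} everything that they own.

Formally, let $C_j$ be elected in step $j$, at time $t_j$, where
$0=t_0\le t_1\le\dots\le t_S$. The voters in $\cN(C_j)$ pay in step $j$. Let
$\rho_v(j)$ be the time of the last step before step $j$ in which $v$ paid, or 0
if there is none. We call $t_j-\rho_v(j)$ the \emph{age} of $v$ in step $j$, and
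\begin{equation}\label{funds}
 b_j(\cU):=\sum_{v\in\cU}w_v\bigl(t_j-\rho_v(j)\bigr)
\end{equation}
the \emph{funds} of $\cU$ in step $j$. Then $C_1,\dots,C_S$ is a possible
outcome, with these times, if and only if for every $j$,
\begin{equation}\label{phr}
 b_j(\cN(C_j))=1,
 \qquad\text{and}\qquad
 b_j(\cN(C))\le1\quad\text{for } C\notin\{C_1,\dots,C_j\}.
\end{equation}

This agrees with the definition by loads in \cite[Appendix A]{Janson}. Indeed,
$\rho_v(j)$ is the load of $v$ before step $j$, and electing $C$ would give its
supporters the common load
$\bigl(1+\sum_{v\in\cN(C)}w_v\rho_v(j)\bigr)/|\cN(C)|$. Thus \eqref{phr} says
that this load is minimal for $C=C_j$, and that the minimum is $t_j$.

The \emph{gaps} of a voter are her ages in the steps where she pays, in
chronological order. In other words, they are the time until her first payment
and the times between her consecutive payments.

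\subsection{The two functions}
The function $m$ is classical, see e.g.\ \cite[Chapter XI]{Feller}. It is a
continuous increasing bijection $[0,\infty)\to[1,\infty)$, with
\begin{equation}\label{mformula}
 m(x)=\sum_{k=0}^{\lfloor x\rfloor}\frac{(-1)^k}{k!}(x-k)^ke^{x-k}.
\end{equation}
Moreover, $m(x)>2x$, and $m(x)=2x+\frac23+o(1)$ as $x\to\infty$.

The function $f$ interpolates the concave function $2\gl/(1+\gl)$. Hence $f$ is
continuous, increasing and concave, and $f(\gl)\le2\gl$. Explicitly,
\begin{equation}\label{fformula}
 f(\gl)=\frac{2+2g(g+1)\gl}{(g+1)(g+2)},
 \qquad \frac1{g+1}\le\gl\le\frac1g .
\end{equation}

\section{Upper bounds}\label{Supper}

\begin{theorem}\label{Tupper}
For \phragmen's unordered method: Suppose that all voters in $\cW$ vote for a
candidate that is not elected, and that their average satisfaction is $x$. Then
\begin{equation}\label{upper}
 \frac{|\cW|}{V}\le
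 \min\Bigl\{\frac{m(x)}{S+1},\ f\Bigl(\frac{x+1}{S+1}\Bigr)\Bigr\}.
\end{equation}
\end{theorem}

We keep these assumptions throughout the section, together with \eqref{W1}.
The idea is that $\cW$ can never own more than 1, and therefore has to pay often
if the counting goes on for a long time.

Let $B$ be the amount that $\cW$ still owns after step $S$. We add a fictitious
step $S+1$ at time
\begin{equation}\label{T}
 T=t_{S+1}:=t_S+1-B,
\end{equation}
and define $b_{S+1}$ by \eqref{funds}.

\begin{lemma}\label{Lhorizon}
We have $T\ge t_S$ and $|\cW|/V\le T/(S+1)$. Furthermore,
\begin{equation}\label{cap}
 b_j(\cW)=t_j-\E_v\rho_v(j)\le1,\qquad 1\le j\le S+1.
\end{equation}
\end{lemma}

\begin{proof}
For $j\le S$, \eqref{cap} follows from \eqref{phr}, applied to the unelected
common candidate. In particular $B\le1$, so $T\ge t_S$, and
$b_{S+1}(\cW)=B+T-t_S=1$.

At time $t_S$, the voters have earned $Vt_S$ and spent $S$, so $Vt_S\ge S+B$.
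Since $V\ge1$, we also have $V(T-t_S)\ge1-B$. Hence $VT\ge S+1$.
\end{proof}

We bound $T$ in two different ways. The first is sharp when $x$ is small
compared to $S$.

\begin{lemma}\label{Lrenewal}
$T\le m(x)$.
\end{lemma}

\begin{proof}
Let $\mu_i$ be the weight of the voters in $\cW$ that pay in step $i$, and let
$x_j:=\mu_1+\dots+\mu_j$. Thus $x_0=0$ and $x_S=x$. Define a function $\theta$
on $(-\infty,x]$ by
\begin{equation}
 \theta(y):=
 \begin{cases}
  0,& y<0,\\
  t_j,& x_{j-1}\le y<x_j,\quad 1\le j\le S,\\
  T,& y=x.
 \end{cases}
\end{equation}
It is nonnegative and weakly increasing.

Fix $j\le S+1$. For $i<j$, let $\nu_i$ be the weight of the voters in $\cW$
whose last payment before step $j$ was in step $i$. Then $\nu_i\le\mu_i$ and
$\sum_i\nu_i\le1$. Hence $\sum_{i<j}\nu_it_i$ is the integral of $\theta$ over
some subset of $[0,x_{j-1})$ of measure at most 1, and since $\theta$ is
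increasing,
\begin{equation}
 \E_v\rho_v(j)=\sum_{i<j}\nu_it_i\le\int_{x_{j-1}-1}^{x_{j-1}}\theta(z)\dd z.
\end{equation}

Now let $0\le y\le x$. Then $\theta(y)=t_j$ for some $j\le S+1$ with
$x_{j-1}\le y$. Thus \eqref{cap} and the monotonicity of $\theta$ yield
\begin{equation}\label{renewal}
 \theta(y)\le1+\int_{y-1}^y\theta(z)\dd z=1+\E\theta(y-U_1).
\end{equation}
Iterating \eqref{renewal} $k$ times, and using $\theta\le T$, we obtain
\begin{equation}
 T=\theta(x)\le\sum_{r=0}^{k-1}\PP(U_1+\dots+U_r\le x)
 +T\PP(U_1+\dots+U_k\le x).
\end{equation}
The result follows by letting $k\to\infty$.
\end{proof}

The second bound uses that there are only $S$ occasions to pay, and that each
gap consists of a whole number of steps.

\begin{lemma}\label{Lblock}
$T\le(S+1)f\bigl((x+1)/(S+1)\bigr)$.
\end{lemma}

\begin{proof}
Let $d_j:=t_j-t_{j-1}$ for $1\le j\le S+1$, and let $b(t)$ be the amount owned
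by $\cW$ at time $t$. For $t_{j-1}<t<t_j$, \eqref{cap} gives
$b(t)\le1-(t_j-t)$. Thus
\begin{equation}\label{int1}
 \int_0^Tb(t)\dd t\le T-\frac12\sum_{j=1}^{S+1}d_j^2 .
\end{equation}

The payments of a voter $v\in\cW$ cut the sequence $d_1,\dots,d_{S+1}$ into
$|\sigma_v\cap\cE|+1$ nonempty blocks of consecutive terms. For a block $I$, let
$k_I$ be the number of terms and $G_I$ their sum. During the block, the age of
$v$ grows linearly from 0 to $G_I$. Hence, with $\sum_I$ denoting the sum over
the blocks of $v$,
\begin{equation}\label{int2}
 \int_0^Tb(t)\dd t=\frac12\E_v\sum_IG_I^2 .
\end{equation}
By the Cauchy--Schwarz inequality, $\sum_jd_j^2\ge\sum_IG_I^2/k_I$ for every
$v$. Consequently, \eqref{int1}--\eqref{int2} imply
\begin{equation}
 \E_v\sum_I\frac{k_I+1}{2k_I}G_I^2\le T.
\end{equation}
Since $\sum_IG_I=T$ for every $v$, it follows that
\begin{equation}\label{blocks}
 T\le\E_v\sum_I\Bigl(2G_I-\frac{k_I+1}{2k_I}G_I^2\Bigr)
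 \le\E_v\sum_I\frac{2k_I}{k_I+1}
 =\E_v\sum_Ik_I\,f(1/k_I).
\end{equation}
Here we maximized each term over $G_I$, and then used \eqref{f}.

Finally, $\E_v\sum_Ik_I=S+1$ and $\E_v\sum_I1=x+1$. Since $f$ is concave,
Jensen's inequality, with weights proportional to $w_vk_I$, shows that the
right-hand side of \eqref{blocks} is at most $(S+1)f\bigl((x+1)/(S+1)\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tupper}]
Combine Lemmas~\ref{Lhorizon}, \ref{Lrenewal} and~\ref{Lblock}.
\end{proof}

\begin{remark}\label{Requal}
Equality in \eqref{blocks} requires that all $d_j$ in a block with $k$ terms
equal $2/(k+1)$. To attain $f(\gl)$ for $1/(g+1)<\gl<1/g$, we need blocks with
$g$ terms and blocks with $g+1$ terms, and thus the counting must alternate
between two different speeds. This explains the form of the construction in
Section~\ref{SSmacro}.
\end{remark}

\section{Lower bounds}\label{Slower}

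\subsection{Schedules}
We construct elections by first deciding who is to pay when. A \emph{schedule}
consists of a weighted set of voters $\cV\supseteq\cW$ with $|\cW|=1$, and a
finite sequence of steps. Step $j$ has a time $t_j$ and a set
$\cN_j\subseteq\cV$ of voters that pay, and the times are positive and weakly
increasing. Ages, funds and gaps are defined as in Section~\ref{Sprel}. The
schedule is \emph{admissible} if, for every $j$,
\begin{align}
 b_j(\cN_j)&=1,\label{A1}\\
 b_i(\cN_j)&\le1\qquad\text{for all } i<j,\label{A2}\\
 b_j(\cW)&\le1.\label{A3}
\end{align}

\begin{lemma}\label{Lreal}
Consider an admissible schedule with at least $S$ steps, and let $\ell\ge1$.
Then there is an election with $S$ seats and the same voters, such that the
ballots in $\cW$ have $\ell$ unelected candidates in common, and the
satisfaction of each voter is at most her number of payments in the schedule.
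\end{lemma}

\begin{proof}
Take candidates $C_1,\dots,C_S$ with $\cN(C_j)=\cN_j$, and $A_1,\dots,A_\ell$
with $\cN(A_i)=\cW$. Then \eqref{phr} follows from \eqref{A1}--\eqref{A3}, and
thus $\{C_1,\dots,C_S\}$ is a possible outcome.
\end{proof}

The difficult condition is \eqref{A2}, which says that no candidate can be
elected too early. Call a set $\cU$ \emph{ripe} in step $j$ if
$b_i(\cU)\le b_j(\cU)$ for all $i<j$. We will use two simple observations.
\begin{itemize}
\item If $\cN_j$ is a disjoint union of sets that are ripe in step $j$, then
\eqref{A1} implies \eqref{A2}.
\item A voter whose gaps are weakly increasing is ripe whenever she pays.
\end{itemize}
A \emph{helper} is a voter outside $\cW$ who pays in only one step. She is ripe
in that step, and she needs the weight $y/t$ in order to pay $y$ at time $t$.

Voters whose weight comes out as 0 are omitted. When several sequences of steps
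are merged, they are ordered by time, with ties in any order. All weights below
are rational.

\subsection{A fixed number of seats for the group}
We obtain approximate equality in \eqref{renewal} by letting the oldest voters
in $\cW$ pay, a few at a time, whenever $\cW$ owns 1.

\begin{lemma}\label{Lfixed}
Let $x\ge0$ and $0<c<m(x)$. For all large $S$, there is an admissible schedule
with at least $S$ steps and $V\le S/c$, in which the voters in $\cW$ pay at most
$x$ times on the average, and each of them at most $\lceil x\rceil$ times.
\end{lemma}

\begin{proof}
Let $n\ge m(x)^2$ be an integer, and $N:=\lfloor nx\rfloor$. Define $\tau_k:=0$
for $k\le0$, and
\begin{equation}\label{tau}
 \tau_k:=1+\frac1n\sum_{i=k-n}^{k-1}\tau_i,\qquad k\ge1 .
\end{equation}
The variables $Y_i:=\lceil nU_i\rceil$ are uniform on $\{1,\dots,n\}$, and
iteration of \eqref{tau} gives
\begin{equation}\label{tau2}
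 \tau_k=\sum_{r=0}^\infty\PP(Y_1+\dots+Y_r\le k-1).
\end{equation}
Hence $\tau_k$ is increasing in $k$, and $\tau_{N+1}\le m(x)$ because
$Y_i\ge nU_i$. As $n\to\infty$, each term of \eqref{tau2} with $k=N+1$ converges
to the corresponding term of \eqref{m}. By Fatou's lemma, we may thus fix $n$
such that $\tau_{N+1}>c$.

Let $\cW$ consist of $n$ voters of weight $1/n$, numbered modulo $n$. For
$1\le k\le N$, there is a step at time $\tau_k$ in which voter $k$ pays. Her
previous payment, if any, was at time $\tau_{k-n}$, so she pays
$P_k:=(\tau_k-\tau_{k-n})/n\le m(x)/n\le1$. The remaining $1-P_k$ is paid by a
helper of weight $(1-P_k)/\tau_k\le1$.

We add one more voter, of weight $S/\tau_{N+1}$, who pays alone in $S$ further
steps, at the times $j\tau_{N+1}/S$, $1\le j\le S$. Her gaps are constant, so
these steps satisfy \eqref{A1}--\eqref{A2}.

By \eqref{tau}, $\cW$ owns exactly 1 just before each of the times
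$\tau_1,\dots,\tau_{N+1}$, and less in between. This gives \eqref{A3}.

It remains to verify \eqref{A2} for the step at time $\tau_k$. From time
$\tau_{k-n}$ to time $\tau_k$, the funds of voter $k$ and her helper increase to
1. Furthermore, $\tau_{k-n}\le\tau_k-1$ by \eqref{tau}. Hence their funds at any
time $t\le\tau_{k-n}$ are at most
\begin{equation}
 \frac tn+\frac t{\tau_k}\le\frac{\tau_k-1}{n}+1-\frac1{\tau_k}\le1,
\end{equation}
since $n\ge m(x)^2\ge\tau_k^2$.

The schedule is thus admissible. The voters in $\cW$ pay $N/n\le x$ times on the
average, and each at most $\lceil N/n\rceil\le\lceil x\rceil$ times. Finally,
$V\le1+N+S/\tau_{N+1}\le S/c$ if $S$ is large.
\end{proof}

\subsection{A cyclic example}
The next bound is a version of the example in \cite{Skowron}. We write
$H_g:=\sum_{i=1}^g1/i$.

\begin{lemma}\label{Lcyclic}
Let $2\le\ell\le S$ and $g:=\lceil S/(\ell-1)\rceil$. Then
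\begin{equation}\label{cyclic}
 \piE(\ell,S)\ge\frac{2}{g-1+2H_g}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\gD:=2/(g+1)$, and let $\cW$ consist of $g$ voters of weight $1/g$,
numbered modulo $g$. For $1\le j\le S$, step $j$ takes place at time $j\gD$, and
the following voters pay in it.
\begin{itemize}
\item Voter $j$ in $\cW$, who pays $\min\{j,g\}\gD/g$.
\item A voter of weight $(1-\gD)/\gD$, who pays $1-\gD$ in every step.
\item If $j<g$, a helper of weight $1/j-1/g$, who pays $(g-j)\gD/g$.
\end{itemize}
The sum is 1. Every voter has weakly increasing gaps, so \eqref{A2} holds. In
each step, the ages in $\cW$ are at most $\gD,2\gD,\dots,g\gD$, in some order,
and these numbers have average 1. This gives \eqref{A3}.

The total weight is $V=1/\gD+H_g-1=(g-1)/2+H_g$, and each voter in $\cW$ pays at
most $\lceil S/g\rceil\le\ell-1$ times. The result follows by
Lemma~\ref{Lreal}.
\end{proof}

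\subsection{A fixed proportion of the seats}\label{SSmacro}
When $g$ is bounded, Lemma~\ref{Lcyclic} is not sharp, for two reasons. The
helpers are too heavy, and we need two speeds, see Remark~\ref{Requal}. We first
describe the payments of $\cW$, and then arrange for the other voters to supply
the rest.

Let $g\ge1$ and $R\ge2$ be integers, and $\gD:=2/(g+1)$. A \emph{phase of type
$(g,R)$} starts at a moment when all voters in $\cW$ have just paid, and we
measure time from that moment. The set $\cW$ is split into $g$ blocs of weight
$1/g$, numbered $a=0,\dots,g-1$. Bloc $a$ pays at the $R$ times
\begin{equation}\label{phase}
 1+\tfrac12a\gD,
 \qquad\text{and}\qquad
 2+(a+rg)\gD,\quad 0\le r\le R-2 .
\end{equation}
The phase ends at time $2+(R-1)g\gD$, with a \emph{final step} in which all of
$\cW$ pays. Thus the phase has $gR+1$ steps, and each voter in $\cW$ pays $R+1$
times.

\begin{lemma}\label{Lphase}
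In a phase of type $(g,R)$, the following hold.
\begin{enumerate}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}
\item The $R$ gaps of a bloc at the times \eqref{phase} are weakly increasing
and lie in $[1,g\gD]$. In particular, the bloc pays between $1/g$ and $1$ each
time.
\item $\cW$ never owns more than $1$, and it pays exactly $1$ in the final step.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): The gaps of bloc $a$ are $1+\frac12a\gD$ twice, and then $g\gD$. We have
$1+\frac12(g-1)\gD=g\gD$, and the bloc pays $1/g$ times its gap.

(ii): The first $g$ steps take place before time 2. In the first of them, $\cW$
owns 1. In each of them, $\cW$ pays at least $1/g$, and between two of them it
earns only $\gD/2<1/g$. Hence $\cW$ owns at most 1 in these steps.

Next consider the step at time $2+a\gD$, where $0\le a<g$. A bloc $i<a$ has age
$(a-i)\gD$. A bloc $i\ge a$ will pay at time $2+i\gD$, with a gap at most
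$g\gD$, so its present age is at most $(g+a-i)\gD$. The ages are thus at most
$\gD,2\gD,\dots,g\gD$, in some order, and these numbers have average 1.

In all later steps, including the final one, the ages are exactly
$\gD,2\gD,\dots,g\gD$, in some order.
\end{proof}

A \emph{cycle} is a phase of type $(g,R_1)$ followed by a phase of type
$(g+1,R_2)$. We let $n$ be its number of steps, $u$ the number of payments by
each voter in $\cW$, and $D$ its duration. Thus
\begin{equation}\label{cycle}
\begin{aligned}
 n&=gR_1+(g+1)R_2+2,\qquad u=R_1+R_2+2,\\
 D&=4+\frac{2g(R_1-1)}{g+1}+\frac{2(g+1)(R_2-1)}{g+2}.
\end{aligned}
\end{equation}
Since $\cW$ owns nothing at the beginning or the end of the cycle, it pays $D$
in total.

\begin{lemma}\label{Lperiodic}
Consider a cycle such that $q:=(n-D)/D>0$ and $D\ge1+2/q$, and let $\eps>0$.
Then there is a constant $K$ such that for every $S$, there is an admissible
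schedule with at least $S$ steps and $V\le n/D+\eps$, in which each voter in
$\cW$ pays at most $uS/n+K$ times.
\end{lemma}

\begin{proof}
Choose $T_0\ge2n/\eps$ that is an integer multiple of $1/q$. Since $D\ge1+2/q$,
there is an integer $T_1$ with
\begin{equation}\label{T1}
 T_0+D+2/q\le T_1\le T_0+2D .
\end{equation}
The time until $T_1$ is used for preparations. At time $T_1$ we start
$\lceil S/n\rceil$ consecutive cycles.

\emph{The voters in $\cW$.}
At each of the times $1,2,\dots,T_1$, there is a step in which all of $\cW$
pays, and nobody else. The splittings into blocs in the different phases are
chosen to be independent. This means that $\cW$ is the Cartesian product, over
all phases, of the sets of bloc numbers, with equal weights, and that the bloc
of a voter in a given phase is the corresponding coordinate.

By Lemma~\ref{Lphase}(ii), $\cW$ never owns more than 1. Thus \eqref{A3} holds,
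and the steps in which all of $\cW$ pays satisfy \eqref{A1}--\eqref{A2} without
any further voters.

We claim that a bloc is ripe whenever it pays at one of the times \eqref{phase}.
Suppose that the phase has $g'$ blocs. In earlier steps of the same phase, the
funds of the bloc were at most its present payment, by Lemma~\ref{Lphase}(i).
Before the phase, the age of a voter depends only on her coordinates for earlier
phases. By independence, the funds of the bloc were then exactly $1/g'$ times
the funds of $\cW$, and thus at most $1/g'$. This too is at most the present
payment, by Lemma~\ref{Lphase}(i), and the claim follows.

\emph{The other voters.}
For $1\le i\le n$, let $s_i\in(0,D]$ be the time of step $i$ of a cycle,
measured from the start of the cycle, and let $1-y_i$ be the amount paid by
$\cW$ in that step. Then $0\le y_i<1$ and $\sum_iy_i=n-D$. For each $i$ with
$y_i>0$, we introduce a voter $O_i$ of weight $y_i/D$. These voters have total
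weight $q$. Let
\begin{equation}
 h_i:=\tfrac12(T_1+s_i-D-T_0),
\end{equation}
and note that $1/q\le h_i\le D$ by \eqref{T1}. The voter $O_i$ pays in the
following steps.
\begin{itemize}
\item At each of the times $1/q,2/q,\dots,T_0$, there is a step in which all the
voters $O_i$ pay together, and nobody else. They pay 1 in total.
\item At each of the times $T_0+h_i$ and $T_0+2h_i=T_1+s_i-D$, there is a step
in which $O_i$ pays together with a helper. Here $O_i$ pays $y_ih_i/D<1$. The
helper pays the rest, and thus has weight at most $1/T_0$.
\item Finally, $O_i$ pays in step $i$ of every cycle. Her gap is then $D$, so
she pays $y_i$, which is precisely what is missing.
\end{itemize}
Hence \eqref{A1} holds in every step. The gaps of $O_i$ are
\begin{equation}
 1/q,\ \dots,\ 1/q,\ h_i,\ h_i,\ D,\ D,\ \dots,
\end{equation}
which is a weakly increasing sequence. Thus $O_i$ is ripe whenever she pays.
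Consequently, every $\cN_j$ is a disjoint union of ripe sets, and \eqref{A2}
holds.

There are at most $2n$ helpers, so $V\le1+q+2n/T_0\le n/D+\eps$. Each voter in
$\cW$ pays $T_1+u\lceil S/n\rceil$ times, so we may take $K:=T_1+u$.
\end{proof}

\begin{lemma}\label{Lmacro}
If $S\to\infty$ and $\ell/S\to\gl\in(0,1]$, then
$\liminf\piE(\ell,S)\ge f(\gl)$.
\end{lemma}

\begin{proof}
Let $0<\gl'<\gl$, where $1/\gl'$ is not an integer. Write
$\gl'=\alpha/g+(1-\alpha)/(g+1)$ with $g\ge1$ an integer and $0<\alpha<1$.
Consider cycles with $R_1,R_2\to\infty$ such that $gR_1/n\to\alpha$. By
\eqref{cycle} and the definition of $f$,
\begin{equation}\label{limits}
 \frac un\to\gl',
 \qquad
 \frac Dn\to\frac{2\alpha}{g+1}+\frac{2(1-\alpha)}{g+2}=f(\gl')<1 .
\end{equation}
Furthermore, $D\to\infty$ and $q\to1/f(\gl')-1>0$. Hence, if $R_1$ and $R_2$ are
large, the cycle satisfies the assumptions of Lemma~\ref{Lperiodic}, and
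$u/n<\gl$.

Fix such a cycle and $\eps>0$. For large $S$, we have $uS/n+K\le\ell-1$, and
then Lemmas~\ref{Lperiodic} and~\ref{Lreal} yield
$\piE(\ell,S)\ge1/(n/D+\eps)$. Since $\eps$ is arbitrary,
$\liminf\piE(\ell,S)\ge D/n$. The result follows by first using \eqref{limits}
and then letting $\gl'\to\gl$.
\end{proof}

\section{Proofs of the main theorems}\label{Spf}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Let $\cW$ be as in Definition~\ref{DEJR}. Then at least one of the $\ell$ common
candidates is not elected, and the average satisfaction is at most $\ell-1$.
Since $m$ and $f$ are increasing, Theorem~\ref{Tupper} yields \eqref{main}.
This gives the upper bounds in (i)--(iii), using $f(\gl)\le2\gl$ for (ii) and
the continuity of $f$ for (iii).

The lower bound in (i) follows from Lemma~\ref{Lfixed} with $x=\ell-1$ and
Lemma~\ref{Lreal}. The lower bound in (ii) follows from Lemma~\ref{Lcyclic},
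where now $g\to\infty$ and $g\sim S/\ell$, and thus $H_g=o(g)$. The lower bound
in (iii) is Lemma~\ref{Lmacro}.

In each of the three cases, we have shown that $\piE(\ell,S)$ is asymptotically
equivalent to a quantity that is at least $(1+o(1))F(\ell,S)$. Together with
\eqref{main}, this gives $\piE(\ell,S)/F(\ell,S)\to1$. Every sequence of pairs
$(\ell,S)$ with $1\le\ell\le S$ and $S\to\infty$ has a subsequence of one of the
three types. Hence the convergence is uniform.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tdeg}]
Let $\cW$ be as in Definition~\ref{Ddeg}, with average satisfaction $x$. If all
common candidates are elected, then $x\ge\ell$ and thus $m(x)>\ell$. Otherwise,
Theorem~\ref{Tupper} gives $\ell/S\le m(x)/(S+1)$, and again $m(x)>\ell$. Hence
$d(\ell)\ge m^{-1}(\ell)$.

Conversely, let $x>m^{-1}(\ell)$. Lemma~\ref{Lfixed} with $c=\ell$ and
Lemma~\ref{Lreal} give an election where $|\cW|/V\ge\ell/S$, the ballots in
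$\cW$ have $\ell$ candidates in common, and the average satisfaction is at most
$x$. Hence $d(\ell)\le x$, and \eqref{deg} follows.

The final claims follow from $m(x)=e^x$ on $[0,1]$ and
$m(x)=2x+\frac23+o(1)$.
\end{proof}

\begin{remark}\label{Rplus}
Theorem~\ref{Tupper} assumes only one common unelected candidate and a bound on
the average satisfaction. Our examples, on the other hand, have any desired
number of common unelected candidates, and they bound the satisfaction of every
voter in $\cW$. Hence Theorem~\ref{Tmain} remains true if Definition~\ref{DEJR}
is changed to assume only one common unelected candidate, as in the criterion
EJR+ by \citet{BP}. It also remains true if, in addition, we only assume that
the average satisfaction is at most $\ell-1$. In the worst case, the most
satisfied member of the group is thus no better off than the average one.
\end{remark}

\section{Two seats}\label{Stwo}

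For $\ell=1$, \eqref{main} gives the exact value $1/(S+1)$, see
\cite[Theorem 7.3]{Janson}. The first nontrivial case shows that exact values
need not be rational.

\begin{theorem}\label{Ttwo}
For \phragmen's unordered method:
\begin{equation}
 \piE(2,2)=\frac{1+\sqrt3}{4}\doteq0.683 .
\end{equation}
\end{theorem}

\begin{proof}
Let $\cW$ be as in Definition~\ref{DEJR}, with $|\cW|=1$. Let $\mu$ be the
weight of the voters in $\cW$ that pay in step 1, and let $s:=\mu t_1$ be their
payment. By \eqref{cap}, $t_1\le1$ and $t_2\le1+s$; in particular $s\le\mu$.
No voter in $\cW$ pays twice, so the remaining payments come from voters of
total weight $V-\mu\le V-s$. Hence
\begin{equation}
 2\le s+(V-s)t_2\le s+(V-s)(1+s),
\end{equation}
and thus
\begin{equation}\label{two}
 V\ge\frac3{1+s}+(1+s)-2\ge2\sqrt3-2 .
\end{equation}
This gives the upper bound.

Conversely, let $s\in[\frac12,1]$ be rational, and consider the following
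weights and ballots, where $\cW$ consists of the first two lines.
\[
\begin{array}{rl}
 s & A_1,A_2,C_1\\
 1-s & A_1,A_2,C_2\\
 1-s & C_1,C_2\\
 (2s^2-s)/(1+s) & C_2
\end{array}
\]
At time 1, the supporters of $C_1$, $A_1$ and $A_2$ own 1, while the supporters
of $C_2$ own $(2-s)/(1+s)\le1$. Thus $C_1$ may be elected. At time $1+s$, the
supporters of $A_1$ and $A_2$ own $s^2+(1-s)(1+s)=1$, and those of $C_2$ own
\[
 (1-s)(1+s)+(1-s)s+2s^2-s=1 .
\]
Hence $\{C_1,C_2\}$ is a possible outcome, and then every voter in $\cW$ has
satisfaction 1. The total weight gives equality in the first inequality of
\eqref{two}, and the result follows by letting $s\to\sqrt3-1$.
\end{proof}

\begin{example}\label{Etwo}
Taking $s=3/4$, we obtain the following election with 2 seats and 41 voters.
\[
\begin{array}{rl}
 21 & A_1,A_2,C_1\\
 7 & A_1,A_2,C_2\\
 7 & C_1,C_2\\
 6 & C_2
\end{array}
\]
The candidates $C_1$ and $C_2$ may be elected, with maximum loads $1/28$ and
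$1/16$. The 28 voters on the first two lines agree on two candidates and have
more than two thirds of the votes, but none of them gets two candidates elected.
Here $28/41\doteq0.6829$, which is close to the threshold $0.6830$.
\end{example}

We end with the two questions left open in Remark~\ref{Rscope}.

\begin{problem}
Find $\piE(\ell,S)$ exactly for further finite values, for example $\piE(2,S)$
for all $S$. The difficulty seems to be condition \eqref{A2}, which we can
satisfy at a negligible cost only when $S$ is large.
\end{problem}

\begin{problem}
Is there a house monotone election method with $\piE(\ell,S)=\ell/(S+1)$ for all
$\ell$ and $S$, or at least one that satisfies EJR? For EJR, the answer is yes
when every candidate may be given arbitrarily many seats \cite{BGPSW}.
\end{problem}

\appendix
\section{Some numerical values}\label{Anum}

Tables~\ref{tab:fixed} and~\ref{tab:macro} illustrate Theorems~\ref{Tmain}
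and~\ref{Tdeg}. The known threshold for PJR is included for comparison.

\begin{table}[h]
\renewcommand\arraystretch{1.3}
\begin{tabular}{r|ccccc}
 $\ell$ & 1 & 2 & 3 & 4 & 5\\
\hline
 $(S+1)\piP(\ell,S)$ & 1 & 2 & 3 & 4 & 5\\
 $\lim_{S\to\infty}(S+1)\piE(\ell,S)$ & 1 & 2.718 & 4.671 & 6.667 & 8.667\\
 $d(\ell)$ & 0 & 0.693 & 1.159 & 1.669 & 2.167
\end{tabular}
\medskip
\caption{\phragmen's method with $\ell$ fixed.}
\label{tab:fixed}
\end{table}

\begin{table}[h]
\renewcommand\arraystretch{1.5}
\begin{tabular}{r|ccccccc}
 $\gl=\lim\piP(\ell,S)$ & $\frac15$ & $\frac14$ & $\frac13$ & $\frac25$
 & $\frac12$ & $\frac23$ & $\frac34$\\
\hline
 $f(\gl)=\lim\piE(\ell,S)$ & $\frac13$ & $\frac25$ & $\frac12$
 & $\frac{17}{30}$ & $\frac23$ & $\frac79$ & $\frac56$
\end{tabular}
\medskip
\caption{\phragmen's method with $\ell/S\to\gl$.}
\label{tab:macro}
\end{table}

\end{document}
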